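\documentclass[10pt]{amsart}
\usepackage[hmargin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\HH}{\mathbf{H}^{n}}
\newcommand{\HHI}{\mathbf{H}^{\infty}}
\newcommand{\ro}{\varrho}
\newcommand{\se}{\subseteq}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\arcosh}{arcosh}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{imain}{Theorem}
\renewcommand{\theimain}{\Alph{imain}}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title{Exotic hyperbolic spaces from powers of the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monod and Py deformed the real hyperbolic space $\HH$ through pairwise
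non-homothetic proper CAT($-1$) spaces, each with a minimal cocompact action
of $\Isom(\HH)$. They also classified the continuous non-elementary actions of
this group on $\HHI$. We give a short elementary proof of both results, by
raising the Lorentz form to a power on the light cone. The proof yields an
explicit cocompactness constant.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Fix $n\geq 2$ and write $G=\Isom(\HH)$. Our purpose is to give a simple proof
of the following theorem of Monod and Py~\cite{MP14}, whose detailed form is
Theorem~\ref{thm:precise} below.

\begin{imain}\label{thm:main}
The space $\HH$ is the endpoint $C_1$ of a continuous family
$(C_t)_{0<t\leq 1}$ of proper {\upshape CAT($-1$)} spaces with continuously
varying isometric $G$-actions, all minimal and cocompact. One has
$\Isom(C_t)=G$, and no two of these spaces are isometric, even up to scale.
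\end{imain}

The proof revolves around a single equation,
\[
B(\Phi u,\Phi u')=B(u,u')^t,
\]
where $B$ is the Lorentz form and $\Phi$ maps the light cone of $\HH$ to
another light cone. Every continuous non-elementary action of $G$ on a
hyperbolic space provides a solution. Solutions exist only for $t\leq 1$; they
are then unique and given by a power series. The space $C_t$ is the convex
hull of the image of $\Phi$, and a homothety $C_t\to C_s$ produces a solution
with exponent $t/s$.

\subsection{Context}
The spaces $C_t$ show that geodesic completeness cannot be dropped from the
rigidity theorem of Caprace and Monod~\cite[Theorem~1.4]{CM}. They live in the
separable infinite-dimensional hyperbolic space $\HHI$, for which we refer
to~\cite{BIM}.

In~\cite{MP14}, following~\cite{DP} for $n=2$, the actions on $\HHI$ come from
the intertwining operators of the principal series. They are classified by
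means of Mackey's theorem and a cohomology computation. Cocompactness is
obtained from the stability of quasi-geodesics, and $\Isom(C_t)$ from Yamabe's
theorem and Lie theory. Continuity at $t=1$ requires a renormalization of the
principal series at a point of reducibility.

The representation theory has since been bypassed. Kernels of hyperbolic type
are developed in~\cite{MP19}, and Monod~\cite{Mo} proved directly that they are
stable under powers $t\leq 1$, which gives the existence of the actions; the
Euclidean ancestor of this fact is due to Schoenberg~\cite{Sch}.
Duchesne--Simon~\cite{DS} and Ruiz Stolowicz~\cite{RS} reconstruct actions from
kernels on the boundary. In particular, \cite{DS} recovers uniqueness from a
general theory of cross-ratios and marked length spectra. Closest to our
formulas is the work of Wang and Yang~\cite{WY} on $\mathrm{PU}(n,1)$: the
four-point test of Lemma~\ref{lem:four} and the tensor expansion of
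Section~\ref{sec:series} both appear in~\cite[\S3]{WY}. For $n=2$, an explicit
model of an exotic action by convex bodies is given in~\cite{FLX}.

Thus we claim no novelty for the use of a boundary kernel. The simplifications
offered here are the following.
\begin{itemize}
\item The boundary map comes from one weak limit, as in Mautner's
lemma~\cite{Mau}. We need neither the classification of isometries of $\HHI$,
nor preservation of their type, nor cross-ratios.
\item Cocompactness follows from the inequality $y^t\geq 2^{t-1}y$ on $[0,2]$,
once a measure on the sphere is balanced in the manner of Hersch~\cite{He} and
Douady--Earle~\cite{DE}.
\item One linear-algebraic argument determines all homotheties $C_t\to C_s$,
and in particular $\Isom(C_t)$.
\item All the $C_t$ are given by one formula in one Hilbert ball, so that the
proof of continuity has no special case at $t=1$.
\end{itemize}
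For the isometry groups and for continuity, we know of no earlier proofs other
than those of~\cite{MP14}. Beyond textbook material, we rely only on the
standard facts listed in Section~\ref{sec:mink}.

\subsection{Results}
An isometric action on a hyperbolic space is \emph{elementary} if it has a
fixed point, possibly at infinity, or an invariant geodesic. It is
\emph{irreducible} if the underlying linear representation has no closed
invariant subspace except the two trivial ones. We write
$\ell_\ro(g)=\inf_x d(\ro(g)x,x)$, and $\ell_{\HH}$ for the standard action.
The next two statements are Theorems~B and~C of~\cite{MP14}.

\begin{imain}\label{thm:class}\leavevmode
\begin{enumerate}
\item Any continuous non-elementary action $\ro$ of $G$ on $\HHI$ satisfies
$\ell_\ro=t\,\ell_{\HH}$ for some $t\in(0,1]$. It has an invariant totally
geodesic subspace of dimension $n$ exactly when $t=1$.
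\item Each $t\in(0,1)$ is realized by a continuous irreducible action $\ro_t$,
which is unique up to conjugacy in $\Isom(\HHI)$.
\end{enumerate}
\end{imain}

\begin{imain}\label{thm:map}
There is a unique $\ro_t$-equivariant map $f_t\colon\HH\to\HHI$. It is smooth
and harmonic, it extends continuously to the boundary, and
$d(f_t x,f_t y)-t\,d(x,y)$ is bounded. It multiplies the Riemannian metric
tensor by $t(t+n-1)/n$, and its image is a minimal submanifold of curvature
$-n/(t(t+n-1))$.
\end{imain}

Let $\ro_1$ be the standard action on $\HH$ and $f_1$ the identity. The last
statement contains Theorem~\ref{thm:main}. It gathers Theorem~D, Proposition~E
and Theorem~F of~\cite{MP14}, with the addition of a constant in~(2).

\begin{imain}\label{thm:precise}
For $0<t\leq 1$, let $C_t$ be the closed convex hull of $f_t(\partial\HH)$.
\begin{enumerate}
\item $C_t$ is a proper {\upshape CAT($-1$)} space with boundary
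$f_t(\partial\HH)$. It is the smallest non-empty closed convex invariant set
for $\ro_t$, and it is the closed convex hull of $f_t(\HH)$.
\item Every point of $C_t$ is within distance $\arcosh 2^{(1-t)/2}$ of the
orbit $f_t(\HH)$. Hence $C_t/G$ is compact, and its diameter tends to $0$ as
$t\to1$.
\item If a bijection $h\colon C_t\to C_s$ multiplies distances by a constant,
then $s=t$ and $h=\ro_t(g)$ for a unique $g\in G$.
\item The map $t\mapsto C_t$ is continuous on $(0,1]$ for the strong (that is,
equivariant pointed Gromov--Hausdorff) topology, and $C_1=\HH$.
\end{enumerate}
\end{imain}

Section~\ref{sec:class} reduces the classification to the equation above.
Section~\ref{sec:model} solves that equation and completes the proofs of
Theorems~\ref{thm:class} and~\ref{thm:map}. Section~\ref{sec:hull} is devoted
to Theorem~\ref{thm:precise}.

\section{Non-elementary actions and power maps}\label{sec:class}

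\subsection{Minkowski spaces}\label{sec:mink}
A \emph{Minkowski space} is a sum $V=\R\oplus E$, where $E$ is a real Hilbert
space of any dimension, with the form
$B((a,x),(a',x'))=aa'-\langle x,x'\rangle$. Its future cone and its hyperbolic
space are
\[
V^+=\{(a,x): |x|\leq a\},\qquad \bH(V)=\{v\in V^+: B(v,v)=1\},
\]
with $\cosh d(v,w)=B(v,w)$. A \emph{Lorentz isomorphism} is a linear bijection
that respects the forms and the future cones. We use the following standard
facts; see \cite[I.2, I.6, II.2, II.6]{BH} and \cite[\S\S2--3]{BIM}.

\begin{enumerate}
\item[(a)] The space $\bH(V)$ is complete and CAT($-1$). Hence a group of
isometries with a bounded orbit has a fixed point, and the translation length
of an isometry $T$ is $\lim_k d(T^kp,p)/k$ for any point $p$.

\item[(b)] For $v=(a,x)\in V^+\setminus\{0\}$, put $[v]=x/a$. This identifies
$\bH(V)$ with the open unit ball of $E$ (the Klein model), and its
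bordification with the closed ball in the norm topology. Geodesics become
chords. On a concentric ball of radius $<1$, the hyperbolic distance and the
norm distance are bi-Lipschitz equivalent.

\item[(c)] Two non-zero vectors $v,w\in V^+$ satisfy $B(v,w)>0$, unless they
are isotropic and proportional.

\item[(d)] Each $p\in\bH(V)$ defines an equivalent Hilbert norm on $V$ by
\begin{equation}\label{eq:norm}
\|v\|_p^2=2B(v,p)^2-B(v,v).
\end{equation}
In particular, a closed subspace containing $p$ is a Minkowski space. A Lorentz
automorphism $T$ is the product of a $\|\cdot\|_p$-orthogonal map and of the
boost taking $p$ to $Tp$. Therefore its operator norm satisfies
\begin{equation}\label{eq:op}
\|T\|_p=e^{d(Tp,p)}\leq 2B(Tp,p).
\end{equation}
\end{enumerate}

The next lemma is the usual uniqueness statement for Gram matrices; compare
\cite[\S3]{MP19}.

\begin{lemma}\label{lem:gram}
Let $(v_i)$ and $(w_i)$ be families in the future cones of two Minkowski
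spaces. Assume that $B(v_i,v_j)=B(w_i,w_j)$ for all $i,j$, and that these
numbers do not all vanish. Then $v_i\mapsto w_i$ extends uniquely to a Lorentz
isomorphism between the closed linear spans.
\end{lemma}

\begin{proof}
Choose $i,j$ with $B(v_i,v_j)>0$. For a suitable $\lambda>0$, both
$p=\lambda(v_i+v_j)$ and $q=\lambda(w_i+w_j)$ are unit vectors for $B$.
By~\eqref{eq:norm}, we have $\|\sum c_kv_k\|_p=\|\sum c_kw_k\|_q$ for all
finite sums. Thus $v_k\mapsto w_k$ extends to a linear isometry of the closed
spans. It preserves $B$ and sends $p$ to $q$.
\end{proof}

In particular, the isometries of $\bH(V)$ are the Lorentz automorphisms of
$V$. Since $\bH(V)$ spans $V$, a continuous action on $\bH(V)$ has continuous
orbit maps in $V$.

\subsection{Powers of the light cone}
We view $\HH$ as $\bH(\R\oplus\R^n)$. Let $K=\mathrm O(n)$ be the stabilizer
of $o=(1,0)$, and let $\bS=\partial\HH$ be the unit sphere of $\R^n$. The light
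cone is
\[
L=\{\lambda\hat\xi:\lambda>0,\ \xi\in\bS\},\qquad\text{where }\hat\xi=(1,\xi).
\]
Note that $B(\hat\xi,\hat\eta)=1-\langle\xi,\eta\rangle$. Given $\xi\in\bS$, we
write $u_\pm=(1,\pm\xi)$ and denote by $a_r\in G$ the translation defined by
$a_ru_\pm=e^{\pm r}u_\pm$ and by the identity on $\{u_+,u_-\}^\perp$.

The group $G$ is doubly transitive on $\bS$. Using $a_r$ to adjust the scale,
we see that it is transitive on $L$, and on the pairs $(u,u')\in L^2$ with
$B(u,u')=1$.

\begin{defi}
A \emph{power map of exponent $t>0$} is a map $\Phi\colon L\to V^+$, where $V$
is a Minkowski space, such that $B(\Phi u,\Phi u')=B(u,u')^t$ for all
$u,u'\in L$.
\end{defi}

\begin{lemma}\label{lem:four}
The exponent of a power map is at most $1$.
\end{lemma}

\begin{proof}
Take orthonormal vectors $e_1,e_2\in\R^n$ and set
$w_i=\Phi(1,e_i)+\Phi(1,-e_i)$. Then $B(w_i,w_i)=2^{t+1}$ and $B(w_1,w_2)=4$.
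Hence $2^{1-t}=\cosh d([w_1],[w_2])\geq1$.
\end{proof}

\subsection{From an action to a power map}

\begin{prop}\label{prop:power}
For every continuous non-elementary action $\ro$ of $G$ on a space $\bH(V)$,
there is an equivariant power map $L\to V^+$.
\end{prop}

\begin{proof}
Fix $\xi\in\bS$ and let $N<G$ be the stabilizer of the vector $u_+$. Consider
the upper half-space model with $\xi$ at infinity and $o$ at height one above
the origin. There, $N$ is the isometry group of $\R^{n-1}$ and $a_r$ is the
dilation by $e^r$. Thus $a_r$ normalizes $N$, and
\begin{equation}\label{eq:contract}
\lim_{r\to+\infty}a_{-r}ha_r\,o=o\qquad(h\in N).
\end{equation}
Moreover $G=KNK$, because the horosphere $No$ contains points at every distance
from~$o$.

By~(a), the compact group $K$ fixes some $p\in\bH(V)$. The group $N$ has no
fixed point in $\bH(V)$: otherwise $\ro(N)p$ would be bounded, hence so would
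$\ro(G)p=\ro(K)\ro(N)p$, and $G$ would fix a point.

We claim that $N$ does fix a non-zero vector of $V^+$. Let
\[
v_r=\frac{\ro(a_r)p}{B(\ro(a_r)p,p)}\in V^+,
\qquad\text{so that}\quad B(v_r,p)=1,\quad \|v_r\|_p\leq\sqrt2 .
\]
For $h\in N$, the bound~\eqref{eq:op} applied to $\ro(a_r)$ gives
\[
\|\ro(h)v_r-v_r\|_p\leq 2\,\|\ro(a_{-r}ha_r)p-p\|_p .
\]
This tends to $0$ by~\eqref{eq:contract}, since $go\mapsto\ro(g)p$ is a
continuous map on $\HH$. Let $v$ be a weak cluster point of $v_r$ as
$r\to+\infty$. It is $N$-fixed, it lies in the closed convex set $V^+$, and
$B(v,p)=1$. This proves the claim.

The $N$-fixed vectors of $V^+$ form a convex cone, and they are all isotropic
because $N$ fixes no point of $\bH(V)$. By~(c), this cone is the ray spanned by
$v$. As $a_r$ normalizes $N$, there is $t\in\R$ with $\ro(a_r)v=e^{tr}v$ for
all $r$. Therefore
\[
\Phi(gu_+)=\ro(g)v\qquad(g\in G)
\]
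defines a continuous equivariant map on $L\cong G/N$, with isotropic values,
which is homogeneous of degree $t$. By homogeneity and transitivity on pairs,
there is $c\geq0$ such that
\[
B(\Phi u,\Phi u')=c\,B(u,u')^t
\]
whenever $u,u'$ are not proportional. If $c=0$, then $\Phi(L)$ lies in a ray
by~(c), and $G$ fixes a point at infinity. So $c>0$, and we rescale $v$ to get
$c=1$. Finally, the left-hand side tends to $0$ as $u'\to u$. Hence $t>0$, and
the identity holds for proportional pairs as well.
\end{proof}

\section{The binomial series and the actions
\texorpdfstring{$\ro_t$}{rho t}}\label{sec:model}

\subsection{Construction}\label{sec:series}
Let $0<t\leq1$. The binomial series reads
\[
(1-y)^t=1-\sum_{k\geq1}c_k(t)\,y^k,\qquad
c_k(t)=\frac{t\,(1-t)(2-t)\cdots(k-1-t)}{k!}\geq0 .
\]
Letting $y\uparrow1$ gives $\sum_k c_k(t)=1$, so the expansion is valid on
$[-1,1]$. From now on, $E$ is the Hilbert sum
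$\bigoplus_{k\geq1}(\R^n)^{\otimes k}$. Since
$\langle\xi^{\otimes k},\eta^{\otimes k}\rangle=\langle\xi,\eta\rangle^k$, the
formula
\begin{equation}\label{eq:Phi}
\Phi_t(\lambda\hat\xi)=\lambda^t\Big(1,\ \sqrt{c_1(t)}\,\xi,\
\sqrt{c_2(t)}\,\xi^{\otimes2},\ \ldots\Big)\in\R\oplus E
\end{equation}
defines a power map of exponent $t$. It is injective because $c_1(t)=t>0$. It
is jointly continuous on $(0,1]\times L$, because its components and its norm
$\sqrt2\,\lambda^t$ are so. For fixed $t$, it extends continuously by
$\Phi_t(0)=0$.

Let $V_t$ be the closed span of $\Phi_t(L)$. We regard all the spaces
$\bH(V_t)$ as subsets of the unit ball of $E$, and we put
$\Lambda_t=[\Phi_t(L)]$, a subset of the unit sphere. By
Lemma~\ref{lem:gram}, there is a unique action $\ro_t$ of $G$ by Lorentz
automorphisms of $V_t$ such that
\[
\ro_t(g)\Phi_t(u)=\Phi_t(gu).
\]
The orbit maps are continuous on the linear span of $\Phi_t(L)$. This span
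meets $\bH(V_t)$ in a dense set and the action is isometric, so $\ro_t$ is
continuous. For $t=1$ we recover the standard action on $V_1=\R\oplus\R^n$.

For a probability measure $\mu\in\Prob(\bS)$, set
$m_t(\mu)=\int\Phi_t(\hat\xi)\,d\mu(\xi)\in V_t$. This vector has first
coordinate $1$, and
\begin{equation}\label{eq:energy}
B\big(m_t(\mu),m_t(\mu)\big)=\iint(1-\langle\xi,\eta\rangle)^t\,
d\mu(\xi)\,d\mu(\eta).
\end{equation}
This number lies in $[0,1]$ and vanishes exactly for Dirac masses. Let $\sigma$
be the uniform measure and denote the corresponding value by $\kappa_t^2$, with
$0<\kappa_t\leq1$. The point
\[
*_t=m_t(\sigma)/\kappa_t\in\bH(V_t)
\]
is fixed by $K$, so $f_t(go)=\ro_t(g)*_t$ defines a continuous equivariant map
on $\HH$. We have
\begin{equation}\label{eq:pair}
B\big(f_t(x),\Phi_t(u)\big)=\kappa_t\,B(x,u)^t\qquad(x\in\HH,\ u\in L).
\end{equation}
Indeed, equivariance and homogeneity reduce this to the case $x=o$,
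$u=\hat\xi$. That case holds because
$\int(1-\langle\xi,\eta\rangle)^t\,d\sigma(\eta)$ is independent of $\xi$, and
thus equals $\kappa_t^2$.

\subsection{Dynamics of a translation}
The properties of $\ro_t$ are read from the following limit.

\begin{lemma}\label{lem:limit}
For all $\xi\in\bS$ and $v\in V_t$,
\[
\lim_{r\to+\infty}e^{-tr}\ro_t(a_r)v=2^{-t}B\big(v,\Phi_t(u_-)\big)\,\Phi_t(u_+).
\]
\end{lemma}

\begin{proof}
For $u\in L$ we have $e^{-r}a_ru\to\frac12B(u,u_-)u_+$. Applying $\Phi_t$
proves the formula for $v=\Phi_t(u)$, and hence on the span of $\Phi_t(L)$. By
\eqref{eq:op} with $p$ in this span, the operators $e^{-tr}\ro_t(a_r)$ stay
bounded as $r\to+\infty$. The formula therefore extends to $V_t$.
\end{proof}

\begin{prop}\label{prop:rho}\leavevmode
\begin{enumerate}
\item[(i)] The function $d(f_tx,f_ty)-t\,d(x,y)$ is bounded on $\HH\times\HH$.
\item[(ii)] Every orbit in $\bH(V_t)$ accumulates at every point of $\Lambda_t$.
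\item[(iii)] The action $\ro_t$ is irreducible.
\item[(iv)] If $t<1$, then $V_t$ is infinite-dimensional.
\end{enumerate}
\end{prop}

\begin{proof}
For $v\in\bH(V_t)$, the coefficient $B(v,\Phi_t(u_-))$ in
Lemma~\ref{lem:limit} is positive. This gives~(ii). It also shows that the
positive continuous function $e^{-tr}\cosh d(f_t(a_ro),f_t(o))$ has a positive
limit as $r\to+\infty$. This gives~(i), since any pair of points of $\HH$ is
congruent to some $(a_ro,o)$ with $r\geq 0$.

Let $W\se V_t$ be a closed invariant subspace containing some $v\neq0$. As $B$
is non-degenerate on $V_t$, we can choose $\xi$ with $B(v,\Phi_t(u_-))\neq0$.
By the lemma, $W$ contains $\Phi_t(u_+)$, hence all of $\Phi_t(L)$. This
proves~(iii).

If $t<1$, the function
$\eta\mapsto B(\Phi_t(\hat\xi),\Phi_t(\hat\eta))=2^{-t}|\xi-\eta|^{2t}$ on
$\bS$ fails to be smooth at $\xi$ and nowhere else. So the vectors
$\Phi_t(\hat\xi)$ are linearly independent, whence~(iv).
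\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $\ro$ be a continuous non-elementary action on $\bH(V)$.
Proposition~\ref{prop:power} provides an equivariant power map $\Phi$, whose
exponent $t$ is in $(0,1]$ by Lemma~\ref{lem:four}. By Lemma~\ref{lem:gram},
the assignment $\Phi_t(u)\mapsto\Phi(u)$ extends to an equivariant Lorentz
isomorphism $J$ from $V_t$ onto a closed subspace of $V$. Computing translation
lengths by~(a) at the point $J(*_t)$, we deduce $\ell_\ro=t\,\ell_{\HH}$ from
Proposition~\ref{prop:rho}(i). In particular, $\ro$ determines $t$.

If $t=1$, then $J(\HH)$ is an invariant totally geodesic subspace of
dimension~$n$. Conversely, given such a subspace, the action on it is
non-elementary, so we can choose $\Phi$ with values in its span. Then $V_t$ is
finite-dimensional, and $t=1$ by~(iv).

For $t<1$, the space $V_t$ is separable and infinite-dimensional. Thus
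$\bH(V_t)\cong\HHI$, and $\ro_t$ is an irreducible action with parameter $t$.
Finally, an irreducible action on $\HHI$ is non-elementary, and its map $J$ is
onto, hence a conjugacy.
\end{proof}

\subsection{The equivariant map}
Only the distance estimate and the boundary extension in Theorem~\ref{thm:map}
play a role in Section~\ref{sec:hull}. The argument for harmonicity and the use
of a second-order expansion are taken from~\cite{MP14}.

\begin{proof}[Proof of Theorem~\ref{thm:map}]
The distance estimate is Proposition~\ref{prop:rho}(i). By
Lemma~\ref{lem:limit}, $f_t$ tends to $[\Phi_t(\hat\xi)]$ along the ray from
$o$ to $\xi$. The convergence is uniform in $\xi$, because $\ro_t(K)$ preserves
$B$ and the first coordinate, hence the Hilbert norm. So $f_t$ extends
continuously, with $f_t(\partial\HH)=\Lambda_t$.

Averaging over $K$ sends every $\Phi_t(u)$ to a multiple of $*_t$. Therefore
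all $K$-fixed vectors of $V_t$ are multiples of $*_t$, which implies that $f_t$
is unique. For a smooth bump function $\psi\geq0$ with $\psi(1)>0$, the map
$x\mapsto\int_{\HH}\psi(B(x,y))f_t(y)\,dy$ is smooth, equivariant and non-zero.
It is thus a constant multiple of $f_t$, and $f_t$ is smooth. The tension field
at $o$ is $K$-fixed and $B$-orthogonal to $*_t$, so it vanishes. By
equivariance, $f_t$ is harmonic.

Integrating~\eqref{eq:pair} against $\sigma$, and using $\int\eta_1\,d\sigma=0$
and $\int\eta_1^2\,d\sigma=1/n$, we get
\[
\cosh d\big(f_t(a_ro),*_t\big)=\int(\cosh r-\eta_1\sinh r)^t\,d\sigma(\eta)
=1+\frac{t(t+n-1)}{n}\,\frac{r^2}2+O(r^3).
\]
This gives the induced metric and its curvature. The immersion $f_t$ is proper
by the distance estimate and injective by~\eqref{eq:pair}. Being harmonic and
homothetic, it has a minimal submanifold as its image.
\end{proof}

\section{The exotic spaces as convex hulls}\label{sec:hull}

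The four parts of Theorem~\ref{thm:precise} are proved in turn.

\subsection{Properness and minimality}
As in~\cite{MP14}, properness comes from compactness in the Klein model. The
series~\eqref{eq:Phi} converges uniformly on $\bS$, so $m_t$ is continuous from
the weak-$*$ topology to the norm topology. Therefore
\[
\overline{C}_t=\big\{[m_t(\mu)]:\mu\in\Prob(\bS)\big\}\se E
\]
is compact and convex. It is the closed convex hull of $\Lambda_t$, since
finitely supported measures are dense. By~\eqref{eq:energy}, it meets the unit
sphere exactly in $\Lambda_t$. Thus
\[
C_t=\overline{C}_t\setminus\Lambda_t
=\big\{[m_t(\mu)]:\mu\text{ is not a Dirac mass}\big\}.
\]
This is a closed convex subset of $\bH(V_t)$, hence a CAT($-1$) space. By~(b),
it is proper and its boundary is $\Lambda_t$. It is invariant because
$\Lambda_t$ is, and $C_1=\HH$.

Let $D\se\bH(V_t)$ be non-empty, closed, convex and invariant. By
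Proposition~\ref{prop:rho}(ii), the closure of $D$ in $E$ contains $\Lambda_t$,
hence $\overline{C}_t$. So $D\supseteq C_t$. In particular, $C_t$ is the closed
convex hull of the orbit $f_t(\HH)$ of the point $*_t\in C_t$. This proves
Theorem~\ref{thm:precise}(1).

\subsection{Cocompactness}

\begin{proof}[Proof of Theorem~\ref{thm:precise}(2)]
Let $z\in C_t$. The function $x\mapsto d(z,f_t(x))$ attains its minimum, by
Proposition~\ref{prop:rho}(i). After moving $z$ by an element of $G$, we may
assume that it does so at $o$. Write $z=[m]$ with $m=m_t(\mu)$.
By~\eqref{eq:pair},
\begin{equation}\label{eq:dist}
\cosh d(z,f_t(x))=\frac{\kappa_t}{\sqrt{B(m,m)}}\int B(x,\hat\xi)^t\,d\mu(\xi).
\end{equation}
Take $x=(\cosh r,\,\omega\sinh r)$ with $\omega\in\bS$. The derivative of the
integral at $r=0$ is $-t\int\langle\omega,\xi\rangle\,d\mu(\xi)$, and it must
vanish. Hence $\int\xi\,d\mu(\xi)=0$. Since $y^t\geq2^{t-1}y$ on $[0,2]$,
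formula~\eqref{eq:energy} now gives
\[
B(m,m)\geq2^{t-1}\iint(1-\langle\xi,\eta\rangle)\,d\mu(\xi)\,d\mu(\eta)=2^{t-1}.
\]
Evaluating~\eqref{eq:dist} at $x=o$, we conclude that
$\cosh d(z,*_t)\leq\kappa_t\,2^{(1-t)/2}\leq2^{(1-t)/2}$. As $C_t$ is proper,
the action is cocompact.
\end{proof}

\begin{rem}
The constant $\kappa_t\,2^{(1-t)/2}$ is attained. For
$\mu=\frac12(\delta_\xi+\delta_{-\xi})$ we have $B(m,m)=2^{t-1}$, and the
integral in~\eqref{eq:dist} is at least $1$ for all $x$ because
$B(x,u_+)B(x,u_-)\geq1$.
\end{rem}

\subsection{Homotheties}

\begin{proof}[Proof of Theorem~\ref{thm:precise}(3)]
Since $\Lambda_t$ is infinite, $C_t$ contains three points that are not on a
geodesic. Their convex hull is a solid triangle in a hyperbolic plane. The map
$h$ preserves geodesic segments, so it sends this triangle onto another one.
Both have curvature $-1$, hence $h$ is an isometry.

By Lemma~\ref{lem:gram}, $h$ extends to a Lorentz isomorphism
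$T\colon V_t\to V_s$. It maps the closed cone over $C_t$ onto the closed cone
over $C_s$. The non-zero isotropic vectors of these two cones form the sets
$\Phi_t(L)$ and $\Phi_s(L)$. Thus $T\circ\Phi_t=\Phi_s\circ\theta$ for a unique
bijection $\theta\colon L\to L$, and
\[
B(\theta u,\theta u')^s=B(u,u')^t\qquad(u,u'\in L).
\]
In other words, $\theta$ and $\theta^{-1}$ are power maps, of exponents $t/s$
and $s/t$. Lemma~\ref{lem:four} forces $s=t$. Then Lemma~\ref{lem:gram} shows
that $\theta$ is the restriction of a unique $g\in G$, and $T=\ro_t(g)$.
\end{proof}

The resulting isomorphism $G\to\Isom(C_t)$ is continuous, and it is proper by
Proposition~\ref{prop:rho}(i). So it is an isomorphism of topological groups.

\subsection{Dependence on the parameter}
Let $C_s(R)$ be the closed ball of radius $R$ around $*_s$ in $C_s$. Continuity
at $t$ for the \emph{strong topology} of~\cite{MP14} means the following. Given
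$R,\epsilon>0$ and a compact set $M\se G$ containing $1$, there is for every
$s$ close enough to $t$ a map $F_s\colon C_s\to C_t$ such that:
\begin{enumerate}
\item[(S1)] $F_s(*_s)=*_t$;
\item[(S2)] $F_s(C_s(R))$ and $C_t(R)$ are at Hausdorff distance less than
$\epsilon$;
\item[(S3)] $F_s$ changes distances by less than $\epsilon$ on
$\ro_s(M)C_s(R)$;
\item[(S4)] $d\big(\ro_t(g)F_s(z),F_s(\ro_s(g)z)\big)<\epsilon$ for $g\in M$ and
$z\in C_s(R)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:precise}(4)]
For each $z\in C_s$, choose $\mu$ with $z=[m_s(\mu)]$, taking $\mu=\sigma$ for
$z=*_s$. Set $F_s(z)=[m_t(\mu)]$. This point is in $C_t$ because $\mu$ is not a
Dirac mass, and (S1) holds.

We have $\ro_s(g)m_s(\mu)=\int\Phi_s(g\hat\xi)\,d\mu(\xi)$. On the compact set
$[t/2,1]\times M\times\bS$, the integrand is uniformly continuous in
$(s,g,\xi)$ and its first coordinate is bounded away from $0$. Hence, as
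$s\to t$,
\begin{equation}\label{eq:unif}
[\ro_s(g)m_s(\mu)]\longrightarrow[\ro_t(g)m_t(\mu)]\quad
\text{in $E$, uniformly in $g\in M$ and $\mu$.}
\end{equation}
By~(b), the convergence is also uniform for the hyperbolic distance of the unit
ball of $E$, as long as one of the two sides stays in a hyperbolically bounded
set.

Apply this first to $\mu=\sigma$. We find that $*_s\to*_t$, and that
$\ro_s(M)C_s(R)\se C_s(R')$ for a fixed $R'\geq R$ and all $s$ near $t$. These
balls lie in a fixed bounded set. Applying~\eqref{eq:unif} again, we obtain
\[
\sup_{z\in C_s(R')}d\big(z,F_s(z)\big)\to0,\qquad
\sup_{g\in M,\ z\in C_s(R)}d\big(\ro_s(g)z,\ro_t(g)F_s(z)\big)\to0 .
\]
The first limit gives (S3), and the two together give (S4).

Finally, \eqref{eq:unif} with $g=1$ shows that $C_s(R)$ lies within distance
$o(1)$ of $C_t$, and that $C_t(R)$ lies within distance $o(1)$ of $C_s$. Since
$*_s\to*_t$, the approximating points are at distance at most $R+o(1)$ from the
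respective base points. Moving them by $o(1)$ along geodesics towards these
base points, we see that the Hausdorff distance between $C_s(R)$ and $C_t(R)$
tends to $0$. Together with the first limit above, this gives (S2).
\end{proof}

Theorem~\ref{thm:precise} is now established, and with it
Theorem~\ref{thm:main}.

\end{document}
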